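\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\title{\bfseries Maximal norms and rotations of spaces\\ close to Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent
We prove that an asymptotically Hilbertian Banach space has an equivalent
maximal norm only if it is isomorphic to a Hilbert space. This answers a
question of Dilworth and Randrianantoanina about weak Hilbert spaces.
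Every bounded group of operators splits such a space into a part with
relatively compact orbits and a Hilbert summand. On Tsirelson's space and
its convexifications every bounded group is relatively compact, and no
equivalent norm is maximal. We also prove that an Asymptotic-$\ell_2$
space with an almost transitive norm is isomorphic to a Hilbert space.
This supplies the missing case of the isomorphic part of Mazur's rotation
problem for Asymptotic-$\ell_p$ spaces.
\end{abstract}

\section{Introduction and preliminaries}
\subsection{Introduction}
Wood asked in \cite{Wood} whether every Banach space has an equivalent
maximal norm, and Ferenczi and Rosendal found the first counterexamples
\cite{FR}. Dilworth and Randrianantoanina then raised the question for
the $2$-convexified Tsirelson space $T^{(2)}$ and the other weak Hilbert
spaces \cite[Introduction]{DR}. We prove that none of these has an
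equivalent maximal norm unless it is isomorphic to a Hilbert space. We
also settle the isomorphic part of Mazur's rotation problem for
Asymptotic-$\ell_2$ spaces.

Write $\GL(X)$ for the group of linear automorphisms of $X$. A subgroup
$G$ is \emph{bounded} if $\sup_{g\in G}\|g\|<\infty$. In that case it acts
by isometries for the equivalent norm $\sup_{g\in G}\|gx\|$. A norm is
\emph{maximal} if its isometry group is a maximal bounded subgroup of
$\GL(X)$. Thus $X$ has an equivalent maximal norm exactly when $\GL(X)$
has a maximal bounded subgroup. A norm is \emph{transitive} if its
isometry group has one orbit on the unit sphere, and \emph{almost
transitive} if the orbits there are dense. Almost transitive norms are
maximal. The isomorphic part of Mazur's problem asks whether every
separable space with a transitive norm is isomorphic to a Hilbert space;
see the survey \cite{CFR}.

Let $\cof(X)$ be the set of closed subspaces of finite codimension. The
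space $X$ is \emph{asymptotically Hilbertian} if there is $C$ such that,
for every $n$, all $n$-dimensional subspaces of some $Z\in\cof(X)$ are
$C$-isomorphic to $\ell_2^n$. By results of Johnson, weak Hilbert spaces
are asymptotically Hilbertian and asymptotically Hilbertian spaces are
reflexive \cite[Chapter~14]{Pisier}. Following \cite{MMT}, an
infinite-dimensional space $X$ is \emph{Asymptotic-$\ell_2$} with constant
$C\ge1$ if, for every $n$,
\[
 \exists Z_1\in\cof(X)\ \forall x_1\in S_{Z_1}\ \cdots\
 \exists Z_n\in\cof(X)\ \forall x_n\in S_{Z_n}
\]
the following estimate holds for all scalars $a_i$:
\begin{equation}\label{eq:asymptotic}
 C^{-2}\sum_{i=1}^n|a_i|^2\le\Big\|\sum_{i=1}^na_ix_i\Big\|^2
 \le C^2\sum_{i=1}^n|a_i|^2 .
\end{equation}
Asymptotic-$\ell_p$ spaces are defined in the same way. Both properties
survive renorming, with different constants.

The complex example in \cite{FR} is hereditarily indecomposable and is
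chosen to have no Schauder basis. Ferenczi and Rosendal use the
Jacobs--de Leeuw--Glicksberg decomposition to study isometry groups, and
they rule out maximality by enlarging a finite-dimensional invariant
summand. We use both devices. Dilworth and Randrianantoanina construct
continuum many bounded groups on $T^{(2)}$ that lie in no maximal one.
They also prove that no Asymptotic-$\ell_p$ space with $p\ne2$ has an
equivalent almost transitive norm \cite[Section~2]{DR}. For $p=2$ their
argument excludes the finite representability of $\ell_r$ with $r\ne2$.
It does not decide the case of spaces that have type $2-\eps$ and cotype
$2+\eps$ for every $\eps>0$.

Our approach has parallels in the study of a renorming of $\ell_2$ by Khanaki
and Poitevin \cite{KP}. They recover the Hilbert norm by testing against
a weakly null sequence, and they split each separable model into a
coordinate part and a Hilbert summand, both preserved by all isometries
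\cite[Lemma~3.1 and Theorem~3.9]{KP}. They produce that summand from
normalized averages of $n$ coordinate vectors, on which every coordinate
functional is uniformly small \cite[Lemma~3.8]{KP}. We work
with isometric copies of a finite-dimensional subspace
that tend weakly to zero.

Every bounded group on an asymptotically Hilbertian space splits it into
a part with relatively compact orbits and a Hilbert summand
(Theorem~\ref{thm:summand}). For a maximal group the first part is
finite-dimensional, which answers the question on weak Hilbert spaces
(Theorem~\ref{thm:maximal}). On Tsirelson's space, its convexifications
and their subspaces, every bounded group is relatively compact in the
strong operator topology (Theorem~\ref{thm:tsirelson}). To our knowledge,
these are the first spaces with an unconditional basis known to have no
equivalent maximal norm. No complex reflexive hereditarily indecomposable
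space has one either, whether or not it has a basis
(Theorem~\ref{thm:HI}).

An almost transitive space that is Asymptotic-$\ell_2$ with constant $C$
is $4C^6$-isomorphic to a Hilbert space (Theorem~\ref{thm:rotation}).
Almost transitivity bounds the number of functionals needed to test the
asymptotic estimates at a point, independently of the point. Random
averages of many separated copies of a vector are almost invisible to any
such bounded family. This turns the asymptotic estimates into type and
cotype inequalities.

We do not settle Mazur's problem in general. Its isomorphic part remains
open outside the classes treated here and in earlier work, and our results
do not bear on whether a transitive renorming of $\ell_2$ is Euclidean.

\subsection{Conventions and the splitting theorem}
Scalars are real or complex unless specified, subspaces are closed, and
isometries are linear and surjective. We write $B_X$ and $S_X$ for the
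unit ball and sphere. For a bounded group $G\le\GL(X)$, let $X_c$ be the
closure of the union of the finite-dimensional $G$-invariant subspaces.
Every vector of $X_c$ has a relatively norm compact orbit.

We use the following classical result \cite[Section~4]{dLG}. The invariant
mean required there exists for groups by the theorem of Ryll-Nardzewski
\cite{RN}, and the real case follows by complexification.

\begin{theorem}[Jacobs--de Leeuw--Glicksberg]\label{thm:JdLG}
Let $G$ be a bounded group of operators on a reflexive space $X$. The
closure of $G$ in the weak operator topology contains a projection onto
$X_c$ that commutes with $G$.
\end{theorem}

\begin{lemma}[Weakly null translates]\label{lem:net}
Let $G$ be a bounded group on a reflexive space $X$. There are a
$G$-invariant subspace $W$ with $X=X_c\oplus W$ and a net $(g_\alpha)$ in
$G$ such that, for every $w\in W$,
\begin{equation}\label{eq:net}
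 g_\alpha w\longrightarrow0\quad\text{and}\quad
 g_\alpha^{-1}w\longrightarrow0\quad\text{weakly}.
\end{equation}
If $W\ne\{0\}$, then $W$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Let $G$ act on $X\oplus X^*$ by $g\oplus(g^{-1})^*$. A finite-dimensional
invariant subspace lies in the sum of its two coordinate projections, so
$(X\oplus X^*)_c=X_c\oplus(X^*)_c$. Theorem~\ref{thm:JdLG} gives a net with
$g_\alpha\to P$ and $g_\alpha^{-1}\to Q$ in the weak operator topology.
Here $P$ is a projection onto $X_c$ commuting with $G$, and $Q^*$ is a
projection onto $(X^*)_c$.

On a finite-dimensional invariant subspace of $X$, the operator $Q$ is a
limit of operators with uniformly bounded inverses. Its restriction is
therefore an injective idempotent, hence the identity. Thus $QP=P$. The
same argument for $P^*$ on $X^*$ gives $P^*Q^*=Q^*$, that is, $QP=Q$. So
$Q=P$, and we take $W=\ker P$. If $W$ is finite-dimensional, it lies in
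$X_c$ and is zero.
\end{proof}

\section{Maximal norms}
\subsection{Finite-dimensional invariant subspaces}
The enlargement in the next proof follows \cite{FR}.

\begin{lemma}[The compact part of a maximal group]\label{lem:finite}
If $X$ is reflexive and $G$ is a maximal bounded subgroup of $\GL(X)$,
then $X_c$ is finite-dimensional.
\end{lemma}
\begin{proof}
Renorm $X$ so that $G$ acts by isometries. If $X_c$ is
infinite-dimensional, there are finite-dimensional invariant subspaces
$\{0\}\ne F_0\subsetneq F$, because a sum of two such subspaces is again
one.

The space of operators from $X$ to $F$ is reflexive, and $G$ acts on it by
the linear isometries $R\mapsto gRg^{-1}$. The closed convex hull of the
orbit of a projection onto $F$ is weakly compact and consists of
projections onto $F$. By the Ryll-Nardzewski fixed point theorem
\cite{RN}, one of them commutes with $G$. Its kernel $Z$ is an invariant
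complement of $F$.

Choose a $G$-invariant inner product on $F$, and let $U(F)$ be its
isometry group. The operators $v\oplus g|_Z$, with $v\in U(F)$ and
$g\in G$, form a bounded group containing $G$. This group does not
preserve $F_0$, so it is strictly larger than $G$.
\end{proof}

\begin{lemma}[Copies in subspaces of finite codimension]\label{lem:copies}
Let $G$ be a group of isometries of a reflexive space $X$, and let $W$ be
as in Lemma~\ref{lem:net}. For every finite-dimensional $E\subseteq W$ and
every $Z\in\cof(X)$, the space $E$ is $2$-isomorphic to a subspace of $Z$.
\end{lemma}
\begin{proof}
Let $R$ be a finite-rank projection with kernel $Z$. Since $E$ is
finite-dimensional, \eqref{eq:net} gives $\|Rg_\alpha|_E\|\to0$. Fix
$\alpha$ with $\|Rg_\alpha|_E\|\le1/3$. The map $J=(I-R)g_\alpha$ sends $E$
into $Z$, and $\frac23\|e\|\le\|Je\|\le\frac43\|e\|$ for $e\in E$.
\end{proof}

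\subsection{The Hilbert summand}
\begin{theorem}[Splitting under a bounded group]\label{thm:summand}
Let $G$ be a bounded group on an asymptotically Hilbertian space $X$.
Then $X=X_c\oplus W$, where $W$ is $G$-invariant and isomorphic to a
Hilbert space, possibly zero.
\end{theorem}
\begin{proof}
The space $X$ is reflexive. Pass to a $G$-invariant equivalent norm, let
$C$ be the constant in the definition of an asymptotically Hilbertian
space for this norm, and take $W$ from Lemma~\ref{lem:net}. Let
$E\subseteq W$ have dimension $n$. Choose $Z\in\cof(X)$ whose
$n$-dimensional subspaces are $C$-isomorphic to $\ell_2^n$. By
Lemma~\ref{lem:copies}, $E$ is $2C$-isomorphic to $\ell_2^n$. This bound
does not depend on $E$. Hence $W$ embeds isomorphically in an ultraproduct
of Hilbert spaces, which is a Hilbert space.
\end{proof}

\begin{theorem}\label{thm:maximal}
An asymptotically Hilbertian space has an equivalent maximal norm if and
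only if it is isomorphic to a Hilbert space. In particular, this holds for
every weak Hilbert space.
\end{theorem}
\begin{proof}
A Hilbert norm is transitive and hence maximal. Conversely, let $G$ be a
maximal bounded subgroup of $\GL(X)$. In the decomposition of
Theorem~\ref{thm:summand}, the summand $X_c$ is finite-dimensional by
Lemma~\ref{lem:finite}. Thus $X$ is isomorphic to a Hilbert space.
\end{proof}

\subsection{Tsirelson spaces}
In this subsection the scalars are real. Let $T$ be the Figiel--Johnson
version of Tsirelson's space. For $1\le p<\infty$, its $p$-convexification
$T^{(p)}$ has the norm $\|\,|x|^p\|_T^{1/p}$, so $T^{(1)}=T$. These spaces
are reflexive, have a $1$-unconditional basis $(e_i)$, and contain no
$\ell_r$ \cite{FJ,CaSh}. Write $T^{(p)}_m$ for the closed span of
$(e_i)_{i\ge m}$. The space $T$ is naturally isomorphic to its modified
version \cite{CO}; see \cite[Chapter~V]{CaSh}. Consequently there is $C_0$
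such that any $m$ disjointly supported vectors of $T^{(p)}_m$ satisfy
\begin{equation}\label{eq:disjoint}
 C_0^{-1}\Big(\sum_{j=1}^m\|y_j\|^p\Big)^{1/p}
 \le\Big\|\sum_{j=1}^my_j\Big\|
 \le\Big(\sum_{j=1}^m\|y_j\|^p\Big)^{1/p}.
\end{equation}
The following consequence is a standard argument of Johnson.

\begin{lemma}[Subspaces of the tails]\label{lem:tails}
For $m=(6n^2)^n$, every $n$-dimensional subspace of $T^{(p)}_m$ is
$2C_0$-isomorphic to a subspace of $\ell_p$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n$ be an Auerbach basis of the subspace $E$, and put
$u=\sum_l|x_l|$. Partition $[-1,1]^n$ into $m$ cubes of side
$\eta=1/(3n^2)$. Partition the support of $u$ into $m$ sets $A$ according
to the cube containing $(x_l(i)/u(i))_{l\le n}$. Each $x_l$ then differs
coordinatewise by at most $\eta u$ from a linear combination $x_l'$ of the
disjoint vectors $u\mathbf 1_A$. Hence $\|x_l-x_l'\|\le n\eta$. The linear
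map $J$ with $Jx_l=x_l'$ satisfies
$\|Je-e\|\le n^2\eta\|e\|=\|e\|/3$ on $E$. Now apply \eqref{eq:disjoint}
to multiples of the vectors $u\mathbf 1_A$.
\end{proof}

\begin{theorem}[Bounded groups on Tsirelson spaces]\label{thm:tsirelson}
Let $X$ be an infinite-dimensional subspace of $T^{(p)}$, where
$1\le p<\infty$. Every bounded subgroup of $\GL(X)$ is relatively compact
in the strong operator topology. Neither $X$ nor $X^*$ has an equivalent
maximal norm.
\end{theorem}
\begin{proof}
Let $G$ be bounded and take $W$ from Lemma~\ref{lem:net}. Apply
Lemma~\ref{lem:copies} in a $G$-invariant equivalent norm, with
$Z=X\cap T^{(p)}_m$. By Lemma~\ref{lem:tails}, the finite-dimensional
subspaces of $W$ embed in $\ell_p$ with a common distortion bound. A
separable space with this property embeds in $L_p[0,1]$ \cite{LP}. Every
infinite-dimensional subspace of $L_p[0,1]$ contains some $\ell_r$
\cite{KM}, whereas $T^{(p)}$ contains none. So $W$ is finite-dimensional,
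and therefore zero.

Thus $X=X_c$. All orbits are relatively norm compact, which gives relative
compactness of $G$. By Lemma~\ref{lem:finite}, $G$ is not maximal. Finally,
$X$ is reflexive, so $g\mapsto(g^{-1})^*$ is an isomorphism of $\GL(X)$
onto $\GL(X^*)$ that matches the bounded subgroups.
\end{proof}

In particular, Tsirelson's original space $T^*$ has no equivalent maximal
norm.

\section{Almost transitive norms on Asymptotic-\texorpdfstring{$\ell_2$}{l2} spaces}
Theorem~\ref{thm:maximal} does not apply when non-Euclidean pieces recur at
infinity. For example, take $p_n\to2$ and $k_n$ with
$k_n^{|1/2-1/p_n|}\to\infty$, and form the $\ell_2$-sum in which every
$\ell_{p_n}^{k_n}$ occurs infinitely often. This space is
Asymptotic-$\ell_2$ and has type $2-\eps$ and cotype $2+\eps$ for every
$\eps>0$. It is not asymptotically Hilbertian.

Through Proposition~\ref{prop:type}, we assume that $X$ is almost
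transitive and Asymptotic-$\ell_2$ with constant $C$ in the same norm.

\subsection{Asymptotic moduli}
For $x\in S_X$ and $t>0$, put
\[
 U(t)=\inf_{Z\in\cof(X)}\ \sup_{y\in S_Z}\|x+ty\|,\qquad
 L(t)=\sup_{Z\in\cof(X)}\ \inf_{y\in S_Z}\|x+ty\|.
\]
Both expressions are $1$-Lipschitz in $x$ and invariant under isometries.
By almost transitivity they do not depend on $x$. We can therefore repeat
a nearly extremal step at every point, as in \cite[Section~2]{DR}; compare
Finet's work on moduli of convexity \cite{Finet}.

\begin{lemma}[Quadratic bounds for the moduli]\label{lem:moduli}
For every $t>0$,
\[
 L(t)^2\ge1+C^{-2}t^2,\qquad U(t)^2\le1+C^2t^2 .
\]
\end{lemma}
\begin{proof}
Fix $n$ and take the subspaces $Z_1,\dots,Z_n$ successively as in the
definition preceding \eqref{eq:asymptotic}. We choose $x_k\in S_{Z_k}$ and
put
\[
 s_1=x_1,\qquad r_k=\|s_k\|,\qquad s_{k+1}=s_k+tr_kx_{k+1}.
\]
For every such choice, \eqref{eq:asymptotic} gives
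\begin{equation}\label{eq:run}
 C^{-2}\Big(1+t^2\sum_{k<n}r_k^2\Big)\le r_n^2
 \le C^2\Big(1+t^2\sum_{k<n}r_k^2\Big).
\end{equation}

Suppose $1<\lambda<U(t)$. At each step we can choose $x_{k+1}$ with
$r_{k+1}\ge\lambda r_k$. Then $r_n\ge\lambda^{n-1}$ and
$\sum_{k<n}r_k^2\le r_n^2/(\lambda^2-1)$. Dividing the upper bound in
\eqref{eq:run} by $r_n^2$ gives
\[
 1\le C^2\lambda^{-2(n-1)}+\frac{C^2t^2}{\lambda^2-1}.
\]
Letting $n\to\infty$ yields $\lambda^2\le1+C^2t^2$. This proves the bound
for $U$.

Now suppose $\lambda>\max\{1,L(t)\}$. We can choose $x_{k+1}$ with
$r_{k+1}\le\lambda r_k$ at each step. Then $r_k\ge\lambda^{k-n}r_n$, and
$r_n>0$ by \eqref{eq:run}. The lower bound in \eqref{eq:run} gives
\[
 1\ge C^{-2}t^2\sum_{j=1}^{n-1}\lambda^{-2j}.
\]
Letting $n\to\infty$ yields $\lambda^2\ge1+C^{-2}t^2$. Hence
$\max\{1,L(t)\}^2\ge1+C^{-2}t^2>1$, which proves the bound for $L$.
\end{proof}

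\begin{corollary}[A weakly null net of isometries]\label{cor:mixing}
There is a net of isometries $(g_\alpha)$ of $X$ such that
$g_\alpha x\to0$ weakly for every $x\in X$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:moduli}, $(U(t)-1)/t\to0$ as $t\to0$. Thus $X$ is
asymptotically uniformly smooth, and so it is an Asplund space
\cite[Section~2]{JLPS}. An almost transitive Asplund space is
superreflexive \cite{Cabello}. We may therefore apply Lemma~\ref{lem:net}
to the isometry group. Since $X$ is infinite-dimensional and almost
transitive, it has no nonzero finite-dimensional invariant subspace. Hence
$W=X$.
\end{proof}

\subsection{A uniform number of test functionals}
For $\eps>0$, consider the estimate
\begin{equation}\label{eq:step}
 C^{-2}\|y\|^2-\eps\ \le\ \|x+y\|^2-\|x\|^2\ \le\ C^2\|y\|^2+\eps .
\end{equation}

\begin{lemma}[Uniform testing]\label{lem:test}
For all $R,\eps>0$ there are $m\in\mathbb N$ and $\eta>0$ with the
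following property. For every $x\in RB_X$ there are
$f_1,\dots,f_m\in B_{X^*}$ such that \eqref{eq:step} holds whenever
$y\in RB_X$ and $\max_{l\le m}|f_l(y)|\le\eta$.
\end{lemma}
\begin{proof}
The terms of \eqref{eq:step} are uniformly continuous in $(x,y)$ on
bounded sets. We use this three times, allowing an error of $\eps/4$ each
time.

Fix $x_0\in S_X$. For $a,b>0$, Lemma~\ref{lem:moduli} with $t=b/a$ gives
$Z_{a,b}\in\cof(X)$ such that \eqref{eq:step} holds with error $\eps/4$
for $x=ax_0$ and $y\in bS_{Z_{a,b}}$. Intersect these subspaces over a
sufficiently fine finite net of pairs $(a,b)\in(0,R+1]^2$. We obtain
$Z\in\cof(X)$ such that \eqref{eq:step} holds with error $\eps/2$ for all
$x\in[0,R]x_0$ and $y\in(R+1)B_Z$.

Write $Z=\bigcap_{l\le m}\ker h_l$ with $h_l\in B_{X^*}$. Since $X/Z$ is
finite-dimensional, there is $K$ with
$\dist(y,Z)\le K\max_l|h_l(y)|$ for all $y$. For small enough $\eta$, the
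estimate therefore holds with error $3\eps/4$ whenever $x\in[0,R]x_0$,
$y\in RB_X$ and $\max_l|h_l(y)|\le\eta$.

Given any $x\in RB_X$, choose an isometry $g$ with $gx$ sufficiently close
to $\|x\|x_0$, and put $f_l=h_l\circ g$. Replacing $(x,y)$ by $(gx,gy)$
does not change \eqref{eq:step}, so these functionals have the required
property.
\end{proof}

\subsection{Averages of separated copies}
Put $A=2C^2$.

\begin{lemma}[Separated copies]\label{lem:separated}
For every finite-dimensional $E\subseteq X$ and every $n$, there are
isometries $g_1,\dots,g_n$ of $X$ such that
\begin{equation}\label{eq:sum}
 A^{-1}\sum_{j=1}^n\|z_j\|^2\le\Big\|\sum_{j=1}^ng_jz_j\Big\|^2
 \le A\sum_{j=1}^n\|z_j\|^2\qquad(z_1,\dots,z_n\in E).
\end{equation}
\end{lemma}
\begin{proof}
Put $\eps=1/(2nC^2)$. Suppose $g_1,\dots,g_{j-1}$ have been chosen, and let
$F=g_1E+\dots+g_{j-1}E$, with $F=\{0\}$ when $j=1$. Apply
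Lemma~\ref{lem:test}, with radius $n$ and error $\eps/2$, to each point of
a sufficiently fine finite net of $nB_F$. This gives finitely many
functionals and $\eta>0$ such that \eqref{eq:step} holds for all
$x\in nB_F$ and all $y\in B_X$ on which these functionals have modulus at
most $\eta$. By Corollary~\ref{cor:mixing}, we can choose $g_j$ so that
every $y\in g_jB_E$ meets this condition.

To verify \eqref{eq:sum}, assume $\sum_j\|z_j\|^2=1$. Apply
\eqref{eq:step} with $x=\sum_{i<j}g_iz_i$ and $y=g_jz_j$, and add over $j$.
The squared norm of the full sum lies between $C^{-2}-n\eps=A^{-1}$ and
$C^2+n\eps\le A$.
\end{proof}

\begin{proposition}[Type and cotype]\label{prop:type}
For $v_1,\dots,v_k\in X$ and independent uniform signs
$\sigma_1,\dots,\sigma_k$,
\[
 \frac1{4C^6}\sum_{i=1}^k\|v_i\|^2
 \le\E\Big\|\sum_{i=1}^k\sigma_iv_i\Big\|^2
 \le4C^6\sum_{i=1}^k\|v_i\|^2 .
\]
\end{proposition}
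\begin{proof}
We may assume that some $v_i$ is nonzero. Put
\[
 V=\sum_i\|v_i\|^2,\qquad M=\E\Big\|\sum_i\sigma_iv_i\Big\|^2,\qquad
 R=\sqrt A\sum_i\|v_i\|.
\]
Fix $\eps>0$ and take $m,\eta$ from Lemma~\ref{lem:test} for $R$ and
$\eps$. Only then choose $n$ so large that
\begin{equation}\label{eq:n}
 (1+C^2)R^2\cdot\frac{mR^2}{n\eta^2}\le\eps .
\end{equation}
Take $g_1,\dots,g_n$ from Lemma~\ref{lem:separated} for the span of the
$v_i$. With independent uniform signs $\sigma_{ij}$, define
\[
 y_i=\frac1{\sqrt n}\sum_{j=1}^n\sigma_{ij}\,g_jv_i,\qquad
 s_0=0,\qquad s_i=y_1+\dots+y_i .
\]
For every choice of signs, \eqref{eq:sum} gives
\begin{equation}\label{eq:increments}
 A^{-1}\|v_i\|^2\le\|y_i\|^2\le A\|v_i\|^2 .
\end{equation}
In particular, all $y_i$ and $s_i$ lie in $RB_X$. We also have
$s_k=n^{-1/2}\sum_jg_j\big(\sum_i\sigma_{ij}v_i\big)$, and each inner sum
has the distribution of $\sum_i\sigma_iv_i$. Hence \eqref{eq:sum} gives
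\begin{equation}\label{eq:endpoint}
 A^{-1}M\le\E\|s_k\|^2\le AM .
\end{equation}

Let $f\in B_{X^*}$. For all scalars $a_j$, the upper bound in
\eqref{eq:sum} gives
\[
 \Big|\sum_ja_jf(g_jv_i)\Big|\le R\Big(\sum_j|a_j|^2\Big)^{1/2}.
\]
Thus $\sum_j|f(g_jv_i)|^2\le R^2$, and
\begin{equation}\label{eq:invisible}
 \E|f(y_i)|^2=\frac1n\sum_{j=1}^n|f(g_jv_i)|^2\le\frac{R^2}n .
\end{equation}

Condition on the signs in the first $i-1$ rows. This fixes $s_{i-1}$ and
leaves the distribution of $y_i$ unchanged. Take the $m$ functionals given
by Lemma~\ref{lem:test} at $x=s_{i-1}$. By \eqref{eq:invisible} and
Chebyshev's inequality, the conditional probability that one of them has
modulus greater than $\eta$ at $y_i$ is at most $mR^2/(n\eta^2)$. Outside
this event, \eqref{eq:step} holds for $(x,y)=(s_{i-1},y_i)$. On this event
it still holds with $(1+C^2)R^2$ in place of $\eps$, because $s_{i-1}$,
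$s_i$ and $y_i$ lie in $RB_X$. Taking expectations and using \eqref{eq:n},
we obtain
\[
 C^{-2}\,\E\|y_i\|^2-2\eps\le\E\|s_i\|^2-\E\|s_{i-1}\|^2
 \le C^2\,\E\|y_i\|^2+2\eps .
\]
Add over $i$ and use \eqref{eq:increments} and \eqref{eq:endpoint}. This
gives
\[
 A^{-1}\big(C^{-2}A^{-1}V-2k\eps\big)\le M\le A\big(C^2AV+2k\eps\big).
\]
Since $\eps$ was arbitrary and $A^2C^2=4C^6$, the proposition follows.
\end{proof}

\subsection{The rotation problem}
\begin{theorem}\label{thm:rotation}
An almost transitive Banach space that is Asymptotic-$\ell_2$ with constant
$C$ is within Banach--Mazur distance $4C^6$ of a Hilbert space.
Consequently, an Asymptotic-$\ell_2$ space has an equivalent almost
transitive norm if and only if it is isomorphic to a Hilbert space.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:type}, the type $2$ and cotype $2$ constants are
at most $2C^3$. By Kwapie\'n's theorem \cite{Kwapien}, their product bounds
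the distance to a Hilbert space. The second assertion follows because the
Asymptotic-$\ell_2$ property survives renorming and Hilbert norms are
transitive.
\end{proof}

\begin{corollary}[Asymptotic-$\ell_p$ spaces]
Let $1\le p\le\infty$. A separable transitive Asymptotic-$\ell_p$ space is
isomorphic to $\ell_2$. The same holds for an almost transitive one.
\end{corollary}
\begin{proof}
By \cite[Section~2]{DR}, there is no such space with $p\ne2$. For $p=2$,
apply Theorem~\ref{thm:rotation}.
\end{proof}

\appendix
\section{Hereditarily indecomposable spaces}
An infinite-dimensional space is \emph{hereditarily indecomposable} if no
subspace is a direct sum of two infinite-dimensional subspaces. Such a
space contains no unconditional basic sequence \cite{GM}. R\"abiger and
Ricker proved that every isometry of a complex hereditarily indecomposable
space is a scalar multiple of the identity plus a compact operator
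\cite{RR}; see \cite{FR} for a refinement.

\begin{theorem}\label{thm:HI}
No complex reflexive hereditarily indecomposable space has an equivalent
maximal norm.
\end{theorem}
\begin{proof}
Suppose $G$ is a maximal bounded group on such a space $X$, and renorm $X$
so that $G$ acts by isometries. Take $W$ and $(g_\alpha)$ from
Lemma~\ref{lem:net}. By Lemma~\ref{lem:finite}, $W$ has finite
codimension. By \eqref{eq:net}, some $g\in G$ is not scalar on $W$. A
unimodular multiple of $g$ is an isometry $u=I+S$ with $S$ compact and
$u|_W\ne I$. By Gelfand's theorem \cite{Gelfand}, an isometry with spectrum
$\{1\}$ is the identity. So $u|_W$ has a spectral value $\mu\ne1$, which is
an eigenvalue because $S$ is compact. Fix a unit vector $x\in W$ with
$ux=\mu x$, and put $\delta=|\mu-1|/2$.

For fixed $h\in G$, both $h^{-1}g_\alpha x$ and $g_\alpha^{-1}hx$ are
bounded and tend weakly to zero. Their images under $S$ tend to zero in
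norm. We can therefore choose $h_1,h_2,\dots\in G$ inductively with
\[
 \|Sh_n^{-1}h_mx\|\le\delta2^{-m-n}\qquad(m\ne n).
\]
Put $x_n=h_nx$ and $u_n=h_nuh_n^{-1}$. Then $u_nx_n=\mu x_n$, and
$\|u_nx_m-x_m\|\le\delta2^{-m-n}$ for $m\ne n$.

For a finite set $B\subseteq\mathbb N$, let $u_B$ be the product of the
$u_n$ with $n\in B$, in increasing order. The factors are isometries, so a
telescoping sum shows that $u_Bx_m$ is within $\delta2^{-m}$ of $\mu x_m$
if $m\in B$, and within $\delta2^{-m}$ of $x_m$ otherwise. For a finite sum
$y=\sum_ma_mx_m$, put $y_B=\sum_{m\in B}a_mx_m$. Then
$\|u_By-y-(\mu-1)y_B\|\le\delta\max_m|a_m|$, and hence
\[
 2\delta\|y_B\|\le2\|y\|+\delta\max_m|a_m| .
\]
Taking $B$ to be a singleton at which the maximum is attained gives
$\delta\max_m|a_m|\le2\|y\|$. Thus $\|y_B\|\le2\|y\|/\delta$ for every
finite $B$. So $(x_n)$ is an unconditional basic sequence, a contradiction.
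\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI system.

\end{document}
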